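\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{An exponential relationship between the diameter, the valency and the intersection number $c_2$\\ of a distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a distance-regular graph with valency $k$ and diameter $D>D_0$ has $c_2\le 6k^{2/(D-D_0)}$, where $D_0$ is an absolute constant. In particular, $D=O(\log k/\log c_2)$ whenever $c_2\ge7$. The constant $6$ is best possible, and the exponent is best possible up to a factor that tends to two. We also bound $c_2$ by a polynomial in $b_1/(\theta_1+1)$, which solves a problem of van Dam, Koolen and Tanaka.
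\end{abstract}

\section{Introduction}

This paper is about how large the intersection number $c_2$ of a distance-regular graph can be, given its valency $k$ and its diameter $D$. (Notation is explained in Section 2.)

For small diameter $c_2$ can be proportional to $k$: the Hadamard graphs have $D=4$ and $c_2=k/2$. Koolen and Park \cite{kp} proved that $c_2\le 2k/D$ if $D\ge4$ and the graph contains a quadrangle. Park, Koolen and Markowsky \cite{pkm} showed that, for $k\ge3$ and $D\ge6$, a bound on $k/c_2$ leaves only finitely many graphs. The known families suggest much more, since in each of them either $c_2\in\{1,2,4,6\}$ or $k$ is exponential in $D$.

The strongest results we know in this direction are due to Chen \cite{chen}, and hold for amply regular graphs. For $c_2\ge3$ they give
\begin{align*}
D&\le 4+8\ln\frac{k}{\max\{a_1,c_2\}} &&\text{if } k\ge 3a_1^2/c_2,\\
D&\le \frac{8\ln k}{(1-\eta)\ln c_2}+10 &&\text{if } k\ge16a_1^2/c_2^{\eta}\text{ with } 0\le\eta<1,\\
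D&\le \frac{2\ln(2k)}{\ln(c_2-1)}+20 &&\text{if } a_1=0.
\end{align*}
Without a restriction on $a_1$, the bounds in \cite{chen} are of order $k/a_1$. Our main result needs neither a restriction on $a_1$ nor a quadrangle.

\begin{theorem}\label{main}
There is an absolute constant $D_0$ such that every distance-regular graph with valency $k$ and diameter $D>D_0$ satisfies
$$c_2\le 6\,k^{2/(D-D_0)}.$$
In particular, if $c_2\ge7$, then $D\le \dfrac{2\ln k}{\ln(c_2/6)}+D_0$.
\end{theorem}

It follows from a statement on the growth of the numbers $c_i$. For bipartite graphs, lower bounds of this kind go back to Caughman \cite{cau}.

\begin{theorem}\label{growth}
There is an absolute constant $n_0$ such that every distance-regular graph with diameter $D$ satisfies $c_{i+1}\ge\frac16c_2c_i$ for $1\le i\le \frac D2-n_0$.
\end{theorem}

\noindent\textbf{Remarks}: ($i$) The halved $n$-cube has $D=\lfloor n/2\rfloor$, $k=\binom n2$ and $c_i=i(2i-1)$. So $6$ cannot be lowered in either theorem, and the logarithmic bound fails for $c_2=6$.

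($ii$) The bipartite dual polar graphs have $c_2=q+1$, $c_{i+1}=qc_i+1\le c_2c_i$ and $c_2\ge k^{1/(D-1)}$. So the rate in Theorem~\ref{growth} has the right order, and the exponent in Theorem~\ref{main} cannot be less than $1/(D-1)$.

($iii$) We do not close this gap of a factor two in the exponent. The constants $D_0$ and $n_0$ are large, and we do not compute them. We also prove nothing for $c_2=1$, where Koolen and Park expect $D\le2k$ with finitely many exceptions of valency at least three.

\medskip
Let $\theta_1$ be the second largest eigenvalue and put $b=b_1/(\theta_1+1)$. Van Dam, Koolen and Tanaka \cite[Problem 66]{dkt} asked for a bound on $c_2$ in terms of $b$ for coconnected distance-regular graphs; see also \cite{hhl}. For $D=2$ this is Neumaier's $\mu$-bound \cite{neu}. For larger diameter it has been proved under extra hypotheses \cite{kagl,klpy,tkcp}. On the way to Theorem~\ref{main} we solve the problem, with a polynomial bound.

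\begin{theorem}\label{mu}
There is an absolute constant $C$ such that every distance-regular graph with diameter $D\ge3$ satisfies $c_2\le C(b+1)^C$.
\end{theorem}

For $D\ge6$ we have $b<k/c_2$ by Lemma~\ref{basic} below. So Theorem~\ref{mu} gives $c_2=O(k^{1-1/(C+1)})$ also for $6\le D\le D_0$. Our last result is explicit and applies to many graphs with $3\le c_2\le6$.

\begin{theorem}\label{explicit}
Let $\Gamma$ be a distance-regular graph with valency $k$ and diameter $D$. Then $D\le46\ln k+3$, or every $\mu$-graph of $\Gamma$ is a complete graph minus a (possibly empty) matching.
\end{theorem}

We do not know whether $D=O(\log k)$ also holds in the second case when $c_2\in\{3,5\}$.

Section 2 contains notation and basic counts. In Section 3 we develop tools to show that $k-b_i$ grows, to bound $c_2$, and to find quadrangles. We prove Theorems~\ref{mu} and~\ref{explicit} in Section 4, and Theorems~\ref{main} and~\ref{growth} in Section 5.

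\section{Definitions and preliminaries}

Graphs are finite and simple, and our terminology is that of \cite{bcn}. We write $d(x,y)$ for the distance, $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$. An \emph{arc} is an ordered pair of adjacent vertices, and a \emph{quadrangle} is an induced $4$-cycle. Nonadjacent vertices are always understood to be distinct.

A connected graph $\Gamma$ with vertex set $V$ and diameter $D$ is \emph{distance-regular} if $p^h_{ij}=|\Gamma_i(x)\cap\Gamma_j(y)|$ depends only on $i$, $j$ and $h=d(x,y)$. As usual, $c_i=p^i_{i-1,1}$, $a_i=p^i_{i1}$, $b_i=p^i_{i+1,1}$, $k_i=p^0_{ii}$ and $k=k_1$. Our theorems are trivial if $c_2=1$ or $D\le2$. So \emph{from now on $\Gamma$ is distance-regular with $D\ge3$ and $c_2\ge2$}, and hence $k\ge3$. We put
$$a=a_1,\qquad c=c_2,\qquad \beta=b+1,\qquad \eps_i=1-\frac{b_i}{k},\qquad N_i=\frac{k_ib_i}{kb_1}.$$
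Thus $\eps_1=(a+1)/k$ and $\eps_2\ge c/k$. Constants in $O(\cdot)$ are absolute. Counting walks of length one and two gives the standard formulas
\begin{equation}\label{p}
\begin{gathered}
p^1_{i,i+1}=N_ib_1,\qquad p^2_{i-1,i+1}=N_ic_i=N_{i-1}b_i,\qquad p^2_{i,i+1}=N_i(a_i+a_{i+1}-a),\\
p^1_{ii}=\frac{k_ia_i}{k},\qquad p^2_{ii}\le\frac{k_i}{kb_1}\,(c_ik+a_i^2+c_{i+1}k).
\end{gathered}
\end{equation}
We use the following known results.

\begin{lemma}\label{known}
\begin{description}
\item[$(i)$] {\rm(\cite[Proposition 4.1.6]{bcn})} The $b_i$ are nonincreasing, the $c_i$ are nondecreasing, and $c_j\le b_i$ if $i+j\le D$.
\item[$(ii)$] {\rm(\cite[Sections 4.1, 4.4 and Theorem 5.3.2]{bcn})} There are unit vectors $\hat x$ $(x\in V)$ with $\langle\hat x,\hat y\rangle=\rho_{d(x,y)}$, where $\rho_1=\theta_1/k$ and $1+a\rho_1+b_1\rho_2=\theta_1\rho_1$. The multiplicity of $\theta_1$ is $m(\theta_1)=|V|/\sum_jk_j\rho_j^2$, and $k\le m(\theta_1)^2$ by Godsil's bound.
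\item[$(iii)$] {\rm(\cite[Theorem 4.4.3]{bcn})} For each vertex $p$, the graph induced on $\Gamma(p)$ has smallest eigenvalue at least $-\beta$.
\item[$(iv)$] {\rm(Terwilliger; \cite[Corollary 5.2.2]{bcn})} If $\Gamma$ contains a quadrangle, then $a+2\le2k/D$.
\end{description}
\end{lemma}

\begin{theorem}[\cite{pkm}]\label{fin}
For each $B$, only finitely many distance-regular graphs have $k\ge3$, $D\ge6$ and $b_1/c_2\le B$.
\end{theorem}

By Lemma~\ref{known}$(iii)$, for each $p$ there are vectors $\xi_x$ $(x\in\Gamma(p))$ of squared norm $\beta$, with inner product $1$ for adjacent and $0$ for nonadjacent vertices.

Let $\Lambda(x,y)=\Gamma(x)\cap\Gamma(y)$. If $d(x,y)=2$, the graph induced on $\Lambda(x,y)$ is a \emph{$\mu$-graph}. Let $\delta$ be the average valency over all vertices of all $\mu$-graphs, and let $M=c-1-\delta$ be the average number of non-neighbours.

For an arc $e$, let $H_e$ be the set of ordered pairs of nonadjacent vertices of $\Lambda(e)$, and put $m_e=|H_e|$. For $z\in\Lambda(e)$, let $w_e(z)$ be the number of non-neighbours of $z$ in $\Lambda(e)$, and put $w_e(Z)=\sum_{z\in Z}w_e(z)$. The number $w_e(z)$ equals $a-1$ minus the number of common neighbours of the triangle formed by $e$ and $z$. So it \emph{depends only on this triangle}. For $e=(p,v)$ it therefore also counts the neighbours of $z$ in $\Gamma(v)\cap\Gamma_2(p)$. Hence
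\begin{equation}\label{m}
m_e\le b_1c,\qquad m_e\le a^2,\qquad\text{and the average of $m_e$ over all arcs is } b_1\delta .
\end{equation}

\begin{lemma}\label{basic}
\begin{description}
\item[$(i)$] $k<3b_1$ and $\rho_1>1/(9\beta)$.
\item[$(ii)$] {\rm(cf.\ \cite{pkm})} $\eps_i<1/b$ for $i\le D/2-1$.
\item[$(iii)$] If $e$ is an arc and $Z\subseteq\Lambda(e)$ induces a graph of maximum valency at most $T$, then $|Z|\le\beta(\beta+T)$.
\end{description}
\end{lemma}

\begin{proof}
$(i)$ For an induced path $z,x,z'$, the subsets $\Lambda(x,z)$ and $\Lambda(x,z')$ of $\Gamma(x)\setminus\{z,z'\}$ share fewer than $c$ vertices. So $a+2\le b_1+c\le2b_1$, and $k<3b_1$. Interlacing with an induced path on four vertices gives $\theta_1>1/2$. Hence $\theta_1>(\theta_1+1)/3>k/(9b)$.

$(ii)$ The balls of radius $i$ around two vertices at distance $D$ are disjoint, are joined by no edge, and have minimum valency $k-b_i$. By interlacing, $k-b_i\le\theta_1<k/b$.

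$(iii)$ For $e=(p,x)$ we have $|Z|^2=\langle\xi_x,\sum_{z\in Z}\xi_z\rangle^2\le\beta|Z|(\beta+T)$.
\end{proof}

Put $\tau_j=b_j-b_{j+1}+c_{j+1}-c_j-a-2$. Part $(iii)$ of the next lemma is a counting form of Terwilliger's inequality $\tau_j\ge0$ \cite[Theorem 5.2.1]{bcn}.

\begin{lemma}\label{count}
Let $0\le j<D$.
\begin{description}
\item[$(i)$] Let $x_1,x_2,x_3$ be a triangle. Let $P_r$ count the vertices at distance $j$ from $x_r$ and $j+1$ from the other two. Let $Q_r$ count those at distance $j+1$ from $x_r$ and $j$ from the other two. Then $P_r$ and $Q_r$ do not depend on $r$.
\item[$(ii)$] If $z,x,z'$ is an induced path, then exactly $N_j(b_j+c_{j+1}-a-2)$ vertices $y$ satisfy $d(y,z)=d(y,z')$ and $\{d(y,x),d(y,z)\}=\{j,j+1\}$.
\item[$(iii)$] If $z,x,z',x'$ is a quadrangle, then exactly $N_j\tau_j$ of the vertices in $(ii)$ have $d(y,x')\in\{j,j+1\}$. We call them \emph{$j$-exceptional at $x$} for this quadrangle.
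\end{description}
\end{lemma}

\begin{proof}
$(i)$ For $r\ne s$ we have $P_r+Q_s=p^1_{j,j+1}$.

$(ii)$ Let $[r,s,t]$ count the vertices at distances $r,s,t$ from $z,x,z'$. By \eqref{p},
\begin{align*}
[j+1,j,j+1]+[j+1,j,j]&=N_j(b_1-c_j),\\
[j,j+1,j]+[j+1,j+1,j]&=N_j(b_1-b_{j+1}),\\
[j+1,j,j]+[j+1,j+1,j]&=N_j(a_j+a_{j+1}-a).
\end{align*}
Add the first two equations and subtract the third.

$(iii)$ Remove the $N_jb_{j+1}$ vertices at distances $j,j+2$ from $x,x'$, and the $N_jc_j$ vertices at distances $j+1,j-1$.
\end{proof}

Finally we introduce a random set. Fix $1\le i<D$. For a vertex $p$, choose $y\in\Gamma_i(p)$ uniformly and put
$$E_p=\{v\in\Gamma(p):d(y,v)\le i\},\qquad \kappa_p(v,v')=\PP(v,v'\in E_p)/\eps_i .$$
Then $|E_p|=\eps_ik$, $\PP(v\in E_p)=\eps_i$ and $0\le\kappa_p\le1$. If $p,v,v'$ is a triangle, then $k_i\eps_i(1-\kappa_p(v,v'))$ counts the vertices at distances $i,i,i+1$ from $p,v,v'$. So by Lemma~\ref{count}$(i)$,
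\begin{equation}\label{sym}
\text{on a triangle, $\kappa_p(v,v')$ is symmetric in $p,v,v'$.}
\end{equation}

\section{Some preliminary results}

\subsection{Tools to show that $k-b_i$ grows}

Put $f_j=k-b_j+c_j=a_j+2c_j$. A single configuration of five vertices forces this nondecreasing sequence to grow geometrically.

\begin{lemma}\label{five}
Suppose that some vertex of some $\mu$-graph has two non-neighbours in that $\mu$-graph. Then $f_{i+1}\ge\frac{12}{11}f_{i-1}$ for $1\le i\le D/2$.
\end{lemma}

\begin{proof}
Let $d(p,u)=2$, and let $v,v',v''\in\Lambda(p,u)$ be distinct, with $v$ adjacent to neither $v'$ nor $v''$. Put $\sigma_j=f_{j+1}-f_j=\tau_j+a+2$.

First consider the vertices $y$ with $\{d(y,v'),d(y,v'')\}=\{i,i+1\}$. Their distances to $p$ and $u$ lie in $\{i,i+1\}$. If these two distances differ, then $d(y,v)$ equals $d(y,v')$ or $d(y,v'')$. Then $y$ is $i$-exceptional at $p$ or $u$ for $pvuv'$ or $pvuv''$, so there are at most $4N_i\tau_i$ such $y$. If the two distances agree, then $y$ is counted in Lemma~\ref{count}$(ii)$ for the path $p,v',u$ or $p,v'',u$. When $v'\not\sim v''$, such a $y$ is even $i$-exceptional at $v'$ or $v''$ for $pv'uv''$. By \eqref{p} we obtain
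\begin{align*}
2b_1&\le4\tau_i+2(b_i+c_{i+1}-a-2)&&\text{if }v'\sim v'',\\
2(a_i+a_{i+1}-a)&\le6\tau_i&&\text{if }v'\not\sim v''.
\end{align*}
The first inequality gives $2\tau_i\ge a_i-(c_{i+1}-c_i)\ge a_i-\sigma_i$. So $a_i\le3\sigma_i$ in both cases.

Next, let $Y$ be the set of vertices at distance $i-1$ from $v'$ and $v''$, and at distance $i$ from $p$ and $u$. Each of the $N_ic_i$ vertices at distances $i-1,i+1$ from $v',v$ lies in $Y$ or is $i$-exceptional at $v$ for $pvuv''$. Hence $|Y|\ge N_i(c_i-\tau_i)$.

If $v'\not\sim v''$, the vertices of $Y$ are $(i-1)$-exceptional at $v'$ for $pv'uv''$, so $|Y|\le N_{i-1}\tau_{i-1}$. If $v'\sim v''$, consider the $N_{i-1}b_1$ vertices at distances $i-1,i$ from $v',p$. They include three disjoint sets: $Y$, the $N_{i-1}c_{i-1}$ vertices at distances $i-2,i$ from $u,p$, and those at distance $i$ from $v''$. By Lemma~\ref{count}$(i)$, the last set has as many elements as there are vertices at distances $i-1,i,i$ from $p,v',v''$. This is at least $|\Gamma_{i-1}(p)\cap\Gamma_{i+1}(u)|=N_{i-1}b_i$. So $|Y|\le N_{i-1}(b_1-c_{i-1}-b_i)$.

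In both cases $|Y|\le N_{i-1}(a_i+\sigma_{i-1})$. As $N_{i-1}/N_i=c_i/b_i\le1$, we get $c_i\le\sigma_i+a_i+\sigma_{i-1}\le4\sigma_i+\sigma_{i-1}$. Therefore
$$f_{i-1}\le a_i+2c_i\le11(\sigma_i+\sigma_{i-1})=11(f_{i+1}-f_{i-1}).\qedhere$$
\end{proof}

The next lemma needs no configuration, and its rate increases with $c$.

\begin{lemma}\label{expand}
Let $1\le i\le D-2$ and $g=1+\eps_{i+1}/\eps_i$. Then
$$g>\min\{(c/8)^{1/4},\,(200\eps_i)^{-1/6}\}.$$
\end{lemma}

\begin{proof}
Write $\eps=\eps_i$, and suppose that $g^4\le c/8$ and $g^6\eps\le1/200$. Then $k\le2b_1$. Let $d(p,u)=2$. If $d(y,u)=i+2$, then $E_p$ misses $\Lambda(p,u)$. Hence
\begin{equation}\label{hit}
\PP\bigl(E_p\cap\Lambda(p,u)\ne\emptyset\bigr)\le1-\frac{b_ib_{i+1}}{kb_1}\le g\eps .
\end{equation}
The sum of $\kappa_p$ over $\Gamma(p)^2$ is $\eps k^2$, and a nonadjacent pair lies in fewer than $c$ of the $k_2=kb_1/c$ sets $\Lambda(p,u)$. So, on average over $u\in\Gamma_2(p)$,
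\begin{equation}\label{nonadj}
\sum_{v,v'\in\Lambda(p,u)\text{ nonadjacent}}\kappa_p(v,v')\le2\eps c^2 .
\end{equation}

For an arc $e=(p,v)$, let $K,K'$ be independent copies of $E_p\cap\Lambda(e)$, conditioned on $v\in E_p$. Put $h(K,K')=|H_e\cap(K\times K')|$ and $x_e=h(K,K')/(b_1c)\in[0,1]$. Let $\varphi$ be the average of $\EE x_e$ over all arcs. We bound $\varphi$ from both sides.

\emph{Lower bound.} Take $E_p$ and $E_u$ independent and put $X=|\Lambda(p,u)\cap E_p\cap E_u|$. From $(\EE X)^2\le\PP(X>0)\,\EE X^2$ and \eqref{hit} we get
$$c^2/g^2\le\sum_{v,v'\in\Lambda(p,u)}\kappa_p(v,v')\kappa_u(v,v').$$
Average over the $|V|kb_1/c$ pairs $(p,u)$. The terms with $v=v'$ give $c$, and the nonadjacent pairs give at most $2\eps c^2$. For an arc $e=(v,v')$, the term equals $\PP(p\in K)\PP(u\in K')$ by \eqref{sym}. Its sum over $(p,u)\in H_e$ is $\EE h(K,K')$, so the adjacent pairs give $c^2\varphi$. Thus
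\begin{equation}\label{philow}
\varphi\ge g^{-2}-1/c-2\eps\ge\tfrac12g^{-2}.
\end{equation}

\emph{Upper bound.} We claim that
\begin{equation}\label{quad}
w_e(K\cap K')\,h(K,K')\le m_e\bigl(h(K,K)+h(K',K')+4ac\bigr).
\end{equation}
The left side counts the choices of $(z,z'),(z_1,z_2)\in H_e$ with $z\in K\cap K'$, $z_1\in K$ and $z_2\in K'$. At most $h(K,K)m_e$ choices have $(z,z_1),(z',z_2)\in H_e$, and at most $h(K',K')m_e$ have $(z,z_2),(z',z_1)\in H_e$. In every other choice, a vertex of one pair is a common neighbour of the other pair, which leaves at most $4m_eca$ choices. This proves \eqref{quad}.

The set $E_p$ contains at most $c(\eps k)^2$ ordered induced paths on three vertices. So the average of $\EE h(K,K)$ over all arcs is at most $c\eps k$. Also $a\le\eps k$. By \eqref{quad} and \eqref{m}, the average of $\EE[x_ew_e(K\cap K')]$ is at most $6c\eps k$.

Now choose $(p,u)$ at distance two uniformly, take independent copies $E_p,E_p'$, and put $S=\Lambda(p,u)\cap E_p\cap E_p'$. For $v\in S$ let $x_v$ be the value of $x_{(p,v)}$ determined by $E_p$ and $E_p'$. Then $\EE\sum_{v\in S}x_v=c\eps^2\varphi$. By \eqref{hit}, the Cauchy--Schwarz inequality and $x_v\le1$,
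$$(c\eps^2\varphi)^2\le g^2\eps^2\;\EE\sum_{v,v'\in S}x_v .$$
In the last expectation, the terms with $v=v'$ give $c\eps^2\varphi$, and the nonadjacent pairs give at most $2\eps^3c^2$ by \eqref{nonadj}. A triangle $p,v,v'$ occurs with $w_{(p,v)}(v')$ vertices $u$. So the adjacent pairs give at most $(c\eps^2/b_1)\cdot6c\eps k\le12\eps^3c^2$. Hence $\varphi^2\le g^2\varphi/c+14g^2\eps$. By \eqref{philow} and our supposition, the right side is at most $0.25\varphi^2+0.28\varphi^2$, a contradiction.
\end{proof}

\begin{corollary}\label{decay}
There is an absolute constant $q_0\ge2$ such that, if $q=\min\{c,\beta\}\ge q_0$, then $\eps_i\le q^{-(D/2-i-2)/7}$ for $1\le i\le D/2-1$.
\end{corollary}

\begin{proof}
For $1\le j\le D/2-1$ we have $\eps_j<1/(q-1)$ by Lemma~\ref{basic}$(ii)$. So Lemma~\ref{expand} gives $\eps_{j+1}\ge q^{1/7}\eps_j$ when $q$ is large. Multiply these inequalities for $i\le j\le D/2-1$.
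\end{proof}

\subsection{A tool to bound $c_2$}

The representation for $\theta_1$ forces the $\mu$-graphs to be dense, whereas the local eigenvalue bound forces them to be sparse. The second part uses Hoffman's idea \cite{hof} that a bound on the smallest eigenvalue restricts how a vertex can be joined to a large clique.

\begin{lemma}\label{sparse}
We have $c\le10^4\beta^5$ or $k/c\le10^4\beta^9$.
\end{lemma}

\begin{proof}
Lemma~\ref{known}$(ii)$ gives $1-\rho_2=\beta(\rho_1-\rho_2)>0$ and $k\rho_1^2=1+a\rho_1+b_1\rho_2\ge k\rho_2$. Let $d(p,u)=2$, and let $\zeta$ be the mean of the vectors $\hat v$ with $v\in\Lambda(p,u)$. As $\langle\zeta,\hat p+\hat u\rangle=2\rho_1>0$, we have
$$|\zeta|^2-\rho_2\ge\frac{2\rho_1^2}{1+\rho_2}-\rho_1^2\ge\tfrac12\rho_1^2(1-\rho_2).$$
The average of the left side over $(p,u)$ is $(1-\rho_2)(1+\delta/\beta)/c$. With Lemma~\ref{basic}$(i)$ this yields
\begin{equation}\label{dense}
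c\le162\beta(\beta+\delta).
\end{equation}

Let $e=(p,x)$ be an arc, and let $z_1,\dots,z_r$ be a coclique of maximum size in $\Lambda(e)$. Then $r\le\beta^2$ by Lemma~\ref{basic}$(iii)$. Let $L_j$ consist of $z_j$ and the vertices of $\Lambda(e)$ whose only neighbour in the coclique is $z_j$. By maximality $L_j$ is a clique, and at most $r^2c/2$ vertices of $\Lambda(e)$ lie in no $L_j$. So the cliques $L_j$ of size at least $2c$ cover $\Lambda(e)$ apart from a set $Z$ with $|Z|\le3\beta^4c$.

Let $|L_j|\ge2c$, and let $u\in\Gamma(p)\cap\Gamma_2(x)$ have $s>0$ neighbours and $t$ non-neighbours in $L_j$. Then $s<c<t$. Subtract the mean of the vectors $\xi_z$ over these non-neighbours from the mean over these neighbours. The resulting vector has squared norm $(\beta-1)(1/s+1/t)\le2\beta/s$ and inner product $1$ with $\xi_u$. So $s\le2\beta^2$.

Summing over $j$ and the $b_1$ vertices $u$ gives $w_e(\Lambda(e)\setminus Z)\le2\beta^4b_1$. Hence $m_e\le4\beta^4b_1+|Z|^2$, and $\delta\le4\beta^4+27\beta^8c^2/k$ by \eqref{m}. Now \eqref{dense} gives $c\le810\beta^5+4374\beta^9c^2/k$, and one of the two terms is at least $c/2$.
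\end{proof}

\subsection{A tool to find quadrangles}

Let $R\ge100c$ be a parameter and put $T=R\sqrt a$. Call a triangle \emph{thin} if its three vertices have at most $T$ common neighbours. For an arc $e$, let $Z_e$ be the set of vertices that form a thin triangle with $e$. If $a^2<Rk$, let $\omega$ be the average of $w_e(Z_e)/b_1$ over all arcs. If $a^2\ge Rk$, put $\omega=0$.

When few triangles are thin, the local graphs are almost covered by large cliques, as in the method of Bose and Laskar \cite{bl} and Metsch \cite{met}. We show that the edges between these cliques produce many quadrangles. The halved cubes, with $\delta=4$ and $M=1$, show that the resulting inequality is asymptotically sharp.

\begin{lemma}\label{cliques}
If $k\ge R^9$, then $\delta-3\omega\le2\sqrt{M\delta k/b_1}+O(c^2/R)$.
\end{lemma}

\begin{proof}
If $a<R^4$, then $\delta\le a^2/b_1\le3/R$. So let $a\ge R^4$, whence $R^3\le T\le a/R$. Fix a vertex $p$ and let $\Delta$ be the graph on $\Gamma(p)$. For $x\in\Delta$, a subscript $x$ refers to the arc $(p,x)$. We put $\Lambda_x=\Lambda(p,x)$ and $\lambda_x=w_x(Z_x)\le m_x\le kc$.

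\emph{Step 1: large cliques.} Let $\mathcal L$ be the set of maximal cliques of $\Delta$ with at least $T/2$ vertices. A vertex of $\Delta$ outside $L\in\mathcal L$ has fewer than $c$ neighbours in $L$. So two members of $\mathcal L$ share fewer than $c$ vertices.

Let $r_x$ be the number of members containing $x$. For $j=\lceil5a/T\rceil$ we have $jc\le T/8$, so $j$ members through $x$ would cover at least $j(T/2-jc)>a+1$ vertices. Hence $r_x\le5a/T$, $r_xc\le T/8$, and
\begin{equation}\label{size}
\sum_{L\ni x}|L|\le a+1+r_x^2c\le a(1+26c/R^2)\le3a/2 .
\end{equation}
Each $L\ni x$ has at least $3T/8$ vertices other than $x$ that lie in no other member through $x$. Each vertex of $\Lambda_x\setminus L$ is nonadjacent to at least $T/4$ of them. As $m_x\le kc$, we get
\begin{equation}\label{out}
\sum_{L\ni x}(a+1-|L|)\le4kc/T .
\end{equation}
If $r_x\ge2$, the left side is at least $r_xa/4$ by \eqref{size}. Therefore, for every $x$,
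\begin{equation}\label{rr}
a\,r_x(r_x-1)\le80kc/R^2 .
\end{equation}

\emph{Step 2: uncovered edges.} Let $\ell_x$ count the vertices $z\in\Lambda_x$ that lie in no member of $\mathcal L$ through $x$. We claim that
\begin{equation}\label{ell}
a\ell_x\le\lambda_x+O(kc/R).
\end{equation}
Each $z\in Z_x$ has $w_x(z)\ge a(1-2/R)$, so $a|Z_x|\le\lambda_x+O(kc/R)$. Now let $z\notin Z_x$ be counted by $\ell_x$, and let $N$ be the set of its neighbours in $\Lambda_x$. Then $|N|>T$. The vertices with fewer than $|N|/3$ non-neighbours in $N$ form a clique, since two nonadjacent ones would have more than $c$ common neighbours. By the choice of $z$, this clique has fewer than $T/2$ vertices. So $N$ contains at least $T^2/6$ pairs of $H_x$. Each pair occurs for fewer than $c$ vertices $z$, so there are at most $6kc^2/T^2=6kc^2/(aR^2)$ such $z$. This proves \eqref{ell}.

\emph{Step 3: quadrangles.} For $L,L'\in\mathcal L$, let $e(L,L')$ be the number of arcs $(x,x')$ with $x\in L\setminus L'$ and $x'\in L'\setminus L$. By \eqref{out} and $r_{x'}\le5a/T$, we have $\sum e(L,L')\le20k^2c/R^2$.

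Consider two arcs $(x,x')$ and $(z,z')$ counted by $e(L,L')$. Given the first, at most $2c^2$ choices of the second have $z'\sim x$ or $z\sim x'$. For every other choice, $(x,x',z',z)$ is an ordered quadrangle of $\Delta$. Let $q_p\le k^2c^2$ be the number of ordered quadrangles of $\Delta$, and let $n(x,z)$ be the number of members of $\mathcal L$ containing $x$ and $z$. With $n=n(x,z)$ and $n'=n(x',z')$, a quadrangle arises from at most
$$nn'\le1+n(n-1)+n'(n'-1)$$
pairs $(L,L')$. An arc occupies a given position in at most $ac$ ordered quadrangles, and $\sum_{z\in\Lambda_x}n(x,z)(n(x,z)-1)\le c\,r_x(r_x-1)$. So \eqref{rr} gives $\sum e(L,L')^2\le q_p+O(k^2c^3/R^2)$. By the Cauchy--Schwarz inequality and \eqref{size},
\begin{equation}\label{Sup}
S_p:=\sum_{L,L'}e(L,L')|L||L'|\le\Bigl(\sum_{L,L'} e(L,L')^2\Bigr)^{1/2}\sum_L|L|^2\le ka\bigl(\sqrt{q_p}+O(kc^2/R)\bigr).
\end{equation}

An ordered quadrangle $(x,x',z',z)$ in $\Gamma(p)$ gives a vertex $x'$ of the $\mu$-graph $\Lambda(x,z')$, with a neighbour $p$ and a non-neighbour $z$ in it. By concavity of $t(c-1-t)$, the average of $q_p$ is at most $k_2c\,\delta M=kb_1\delta M$. So the average of $\sqrt{q_p}$ is at most $\sqrt{kb_1\delta M}$.

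\emph{Step 4: a lower bound for $S_p$.} For an arc $(x,x')$ of $\Delta$, put $w=w_x(x')=w_{x'}(x)$. The members of $\mathcal L$ containing $x$ but not $x'$ have total size at least $(w-\ell_x)_+$, where $t_+=\max\{t,0\}$. Since $(w-\ell_x)_+(w-\ell_{x'})_+\ge w^2-w\ell_x-w\ell_{x'}$, we find
$$S_p\ge\sum_{x\in\Delta}(U_x-2m_x\ell_x),\qquad\text{where }U_x=\sum_{z\in\Lambda_x}w_x(z)^2 .$$
By \eqref{ell} and $m_x\le a^2$, we have $2m_x\ell_x\le2m_x\lambda_x/a+O(akc/R)$.

Drop the subscript $x$. Each $(z,z')\in H$ has $w(z)+w(z')\ge a-c$, so $U\ge m(a-c)/2$. We claim that
\begin{equation}\label{U}
U-2m\lambda/a\ge\tfrac a2(m-3\lambda)-\tfrac12cm .
\end{equation}
This is immediate if $m\le3a^2/4$. Otherwise use $U\ge m^2/a$ and $\lambda\le m\le a^2$ to get
$$U-\frac{am}2\ge m\Bigl(\frac ma-\frac a2\Bigr)\ge\lambda\Bigl(\frac{2m}a-\frac{3a}2\Bigr).$$
If $a^2\ge Rk$, we use $U\ge m(a-c)/2$ and $2m\lambda/a\le2akc^2/R$ in place of \eqref{U}. In both cases $cm\le akc^2/R$, so by \eqref{m} the average of $S_p$ is at least
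$$ka\bigl(\tfrac12b_1(\delta-3\omega)-O(kc^2/R)\bigr).$$
Comparing this with the average of \eqref{Sup} proves the lemma.
\end{proof}

\section{Proofs of Theorem~\ref{mu} and Theorem~\ref{explicit}}

The last step of the first proof is the multiplicity argument of \cite{pkm}.

\begin{proof}[Proof of Theorem~\ref{mu}]
By Lemma~\ref{sparse} we may assume that $c>\beta$ and $k/c\le B:=10^4\beta^9$. Then $D$ is bounded by an absolute constant. For $\beta<q_0$ this follows from Theorem~\ref{fin}. For $\beta\ge q_0$ and $D\ge6$ it follows from Corollary~\ref{decay}, which gives
$$10^{-4}\beta^{-9}\le c/k\le\eps_2\le\beta^{-(D/2-4)/7}.$$
Since $k_{j+1}/k_j\le B$ for $j\ge1$, we have $|V|\le(D+1)kB^{D-1}$. By Lemmas~\ref{known}$(ii)$ and~\ref{basic}$(i)$,
$$m(\theta_1)\le\frac{|V|}{k\rho_1^2}\le81\beta^2(D+1)B^{D-1}.$$
As $c\le k\le m(\theta_1)^2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
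If some $\mu$-graph is not a complete graph minus a matching, then Lemma~\ref{five} applies. As $f_1\ge2$ and $f_j\le2k$ for all $j$, it gives $(12/11)^{\lfloor D/4\rfloor}\le k$. So $D\le46\ln k+3$.
\end{proof}

We record the consequence that is needed in the next section.

\begin{corollary}\label{small}
For every $s>0$ there is a number $n(s)$ with the following properties.
\begin{description}
\item[$(i)$] If $M>1$, then $\eps_i\le c^{-s}$ for $1\le i\le D/2-n(s)$.
\item[$(ii)$] If $D\ge2n(s)+2$, then $k\ge c^s$.
\end{description}
\end{corollary}

\begin{proof}
By Theorem~\ref{mu} there is an absolute constant $c_*$ such that $c\ge c_*$ implies $\min\{c,\beta\}\ge c^{1/(2C)}\ge q_0$. For $c\ge c_*$, both parts follow from Corollary~\ref{decay} and $1/k\le\eps_1$.

Let $c<c_*$. Then $(ii)$ follows from Theorem~\ref{fin}. If $M>1$, then Lemma~\ref{five} applies and gives $\eps_i\le f_i/k\le3(11/12)^{(D/2-i)/2}$ for $i\le D/2$. This proves $(i)$.
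\end{proof}

\section{Proofs of Theorem~\ref{main} and Theorem~\ref{growth}}

We first show that $c_{i+1}/c_i$ is at least about $M+\omega$ when $\eps_i$ is small enough. Then we show that $\eps_i$ is small enough, and apply Lemma~\ref{cliques}. We keep the notation $R$, $T$, $Z_e$ and $\omega$ of Subsection 3.3.

Let $1\le i<D$ with $\eps_i\le1/2$, and put $\eta_i=8c_i/k+4\eps_i^2\le10\eps_i$. For a vertex $p$ and a uniformly chosen $y\in\Gamma_i(p)$, let $C_p=\Gamma(p)\cap\Gamma_{i-1}(y)$. For distinct $v,v'\in\Gamma(p)$ we have $\PP(v\in C_p)=c_i/k$ and $\PP(v,v'\in C_p)\le p^{d(v,v')}_{i-1,i-1}/k_i$. So \eqref{p} and $k_{i-1}/k_i=c_i/b_{i-1}$ give
\begin{equation}\label{pair}
\PP(v'\in C_p\mid v\in C_p)\le\begin{cases}2\eps_i&\text{if }v\sim v',\\ \eta_i&\text{if }v\not\sim v'.\end{cases}
\end{equation}

\begin{proposition}\label{ratio}
If $1\le i<D$ and $\eps_i\le1/2$, then
$$c_{i+1}/c_i\ge M(1-20c\eps_i)+\omega(1-4T\eps_i-2a\eta_i)_+ .$$
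\end{proposition}

\begin{proof}
Choose an induced path $v,p,u$ uniformly, and then $y$ uniformly with $d(y,v)=i-1$ and $d(y,u)=i+1$. The number of such $y$ is constant, so given $p,u,y$ the vertex $v$ is uniform in $C_p$. Call $z\in\Lambda(v,u)\setminus\{p\}$ \emph{good} if $v$ is its only neighbour in $C_p$. A good vertex lies in $\Gamma(u)\cap\Gamma_i(y)$, and given $p,u,y$ it is good for only one $v$. So the expected number of good vertices is at most $c_{i+1}/c_i$.

Now fix the path. Given $v\in C_p$, the event $d(y,u)=i+1$ has probability $b_i/b_1\ge1/2$. So conditioning on it at most doubles the bounds in \eqref{pair}. If $z\not\sim p$, then $z$ has $c$ neighbours in $\Gamma(p)$, and it fails to be good with probability at most $20c\eps_i$. If $z\in Z_{(p,v)}$, then $\Lambda(p,z)$ has $a$ vertices, at most $T$ of them adjacent to $v$. So $z$ fails with probability at most $4T\eps_i+2a\eta_i$. On average over the path, $\Lambda(v,u)$ has $M$ vertices of the first kind and at least $\omega$ of the second kind.
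\end{proof}

Write $X\preceq Y$ if $X\le R^{O(1)}Y$. This notation absorbs constants and fixed powers of $c$, and $T\preceq\sqrt a$.

\begin{proposition}\label{thin}
There is an absolute constant $s_0$ such that the following holds. If $k\ge R^{s_0}$ and $\omega\ge1/R$, then $k\preceq a^2$, and for $1\le i\le D/2-2$ we have
$$\eps_i\preceq a^{-3/4}\qquad\text{and}\qquad c_i/k\preceq a^{-3/2}.$$
\end{proposition}

\begin{proof}
As $\omega>0$, we have $a^2<Rk$. As $\omega\le\delta\le a^2/b_1$, we have $k\le3Ra^2$. By taking $s_0$ large, we may thus assume that $a$ exceeds any fixed power of $R$. The average of $|Z_e|$ is at least $b_1\omega/a\succeq a$. Fix an arc $e=(p,z)$ with $|Z_e|\succeq a$. Lemma~\ref{basic}$(iii)$ gives $b\succeq\sqrt a$, and then Lemma~\ref{basic}$(ii)$ gives
\begin{equation}\label{half}
\eps_i\preceq a^{-1/2}\quad\text{and}\quad\eps_i\le1/16\qquad(1\le i\le D/2-1).
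\end{equation}

For such $i$ put $X=|Z_e\cap C_p|$, so that $\EE X=|Z_e|c_i/k$. If $X>0$ then $z\in E_p$, so $\PP(X>0)\le\eps_i$. By \eqref{pair}, $\EE X^2\le(1+2T\eps_i+|Z_e|\eta_i)\,\EE X$. From $(\EE X)^2\le\PP(X>0)\,\EE X^2$ we get
$$\EE X\le\eps_i\bigl(1+2T\eps_i+4a\eps_i^2+8\EE X\bigr).$$
By \eqref{half} this gives $\EE X\preceq a^{-1/2}$. Hence
\begin{equation}\label{ci}
c_i/k\preceq a^{-3/2}\quad\text{and}\quad c_i\preceq a^{1/2}\qquad(1\le i\le D/2-1).
\end{equation}

It remains to improve \eqref{half}. Let $i\le D/2-2$, write $\eps=\eps_i$, and assume that $\eps\ge a^{-3/4}$. For nonadjacent $z',z''\in\Gamma(p)$, Lemma~\ref{count}$(ii)$ gives
$$\PP(z',z''\notin E_p)\le\frac{b_i}{k}\cdot\frac{b_i+c_{i+1}-a-2}{b_1}\le(1-\eps)^2+\frac{c_{i+1}}k .$$
So $\kappa_p(z',z'')\le\eps+c_{i+1}/(\eps k)\preceq a^{-1/2}$. The matrix $\kappa_p$ is positive semidefinite with unit diagonal. Hence, for every arc $e=(p,z)$ and every function $f\ge0$ on $\Lambda(e)$,
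\begin{equation}\label{psd}
\Bigl(\sum_{z'}f(z')\kappa_p(z,z')\Bigr)^2\preceq\sum_{d(z',z'')\le1}f(z')f(z'')+a^{-1/2}\Bigl(\sum_{z'}f(z')\Bigr)^2 .
\end{equation}
For the indicator function of $Z_e$, this gives
\begin{equation}\label{one}
\sum_{z'\in Z_e}\kappa_p(z,z')\preceq a^{3/4}.
\end{equation}

Next let $\nu_e(z')$ be the number of neighbours of $z'\in\Lambda(e)$ in $Z_e$. A vertex of $Z_e$ has at most $T$ neighbours in $\Lambda(e)$, and nonadjacent vertices have at most $c$ common neighbours. Therefore
$$\sum\nu_e\le aT,\qquad\sum\nu_e^2\le a^2c+aT(T+1),\qquad\sum_{z':\,d(z',z'')\le1}\nu_e(z')\le ac+T(\nu_e(z'')+1).$$
So for $f=\nu_e$ the right side of \eqref{psd} is $\preceq a^{5/2}$, and
\begin{equation}\label{two}
\sum_{z'\in\Lambda(e)}\nu_e(z')\kappa_p(z,z')\preceq a^{5/4}.
\end{equation}

Choose an arc $(p,x)$ uniformly, and then $y$ uniformly with $d(y,p)=i$ and $d(y,x)=i+1$. Put $G=Z_{(p,x)}\cap\Gamma_i(y)$. Given the arc, a vertex $z\in Z_{(p,x)}$ lies in $G$ with probability $\eps(1-\kappa_p(x,z))k/b_i$. Since $|Z_e|\succeq a$ on average, \eqref{one} gives $\EE|G|\succeq\eps a$.

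To bound $\EE|G|^2$, we count pairs $(z,z')$ in $G$. Given $x$ and $y$, the vertex $p$ is uniform in $\Gamma(x)\cap\Gamma_i(y)$. This set has size $c_{i+1}$ and contains $G$, and a nonadjacent pair in it lies in $G$ for at most $c$ choices of $p$. So the nonadjacent pairs contribute at most $c\,c_{i+1}\preceq a^{1/2}$.

Given the arc, any pair $(z,z')$ lies in $G$ with probability at most $2\eps\kappa_p(z,z')$. So the pairs with $z=z'$ contribute at most $2\eps a$. For adjacent pairs, note that $z\in Z_{(p,x)}$ if and only if $x\in Z_{(p,z)}$. Summing over $x$ first, we see that these pairs contribute at most $2\eps$ times the average of the left side of \eqref{two}. Altogether
$$\eps^2a^2\preceq\EE|G|^2\preceq a^{1/2}+\eps a^{5/4}\le2\eps a^{5/4},$$
and hence $\eps\preceq a^{-3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
For $c\le6$ the theorem follows from $c_{i+1}\ge c_i$. Let $c\ge7$ and $1\le i\le D/2-n_0$. Put $R=c^r$ with $r\ge4$. For any fixed $r$ and $s$, Corollary~\ref{small}$(ii)$ gives $k\ge R^s$ if $n_0$ is large. We write $o(1)$ for a quantity that can be made arbitrarily small, uniformly in $\Gamma$ and $i$, by choosing first $r$, then $s$, and then $n_0$ to be large absolute constants.

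We first check that $k/b_1=1+o(1)$. This is clear if $a^2<Rk$. Otherwise $\omega=0$, and since $\delta+M=c-1\ge6$, Lemma~\ref{cliques} forces $M>0$. Then $\Gamma$ contains a quadrangle, and Lemma~\ref{known}$(iv)$ applies.

Lemma~\ref{cliques} now gives
$$\delta-3\omega\le2\sqrt{M\delta}+o(1)c\le(\sqrt2+1)M+(\sqrt2-1)\delta+o(1)c .$$
Substituting $\delta=c-1-M$, we get $3(M+\omega)\ge(2-\sqrt2)(c-1)-o(1)c$. As $c-1\ge\frac67c$ and $\frac27(2-\sqrt2)>0.1673$, it follows that
$$M+\omega\ge0.167\,c .$$

Suppose that $\omega\ge1/R$. By Proposition~\ref{thin}, each of $c\eps_i$, $T\eps_i$ and $a\eta_i$ is $\preceq a^{-1/4}\preceq k^{-1/8}$, and so is $o(1)$. Proposition~\ref{ratio} gives $c_{i+1}/c_i\ge(1-o(1))(M+\omega)$.

Suppose that $\omega<1/R$. Then $M\ge0.167c-1/R>1$. So Corollary~\ref{small}$(i)$ gives $c\eps_i=o(1)$, and Proposition~\ref{ratio} gives $c_{i+1}/c_i\ge(1-o(1))M$.

In both cases $c_{i+1}/c_i\ge(0.167-o(1))c\ge c/6$.
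\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $n_0$ to be an integer and put $D_0=2n_0+1$. We may assume $c\ge7$. Let $D>D_0$ and $t=\lfloor D/2\rfloor-n_0\ge(D-D_0)/2$. By Theorem~\ref{growth},
$$k\ge c_{t+1}\ge(c/6)^t\ge(c/6)^{(D-D_0)/2}.\qedhere$$
\end{proof}

\end{document}
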